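\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\CME}{\mathrm{CME}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sbf}{\mathbf{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hh}{\mathfrak{h}}
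\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A sharp criterion for transference]{Transference of scale-invariant
estimates from Lipschitz domains to arbitrary open sets: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 31B05, 42B25, 42B37}
\keywords{Carleson measures, square functions, $\eps$-approximability,
Lipschitz subdomains, uniform rectifiability}

\begin{abstract}
Hofmann, Martell and Mayboroda proved that Carleson measure estimates pass from
the Lipschitz subdomains of an open set $\Omega\subset\ree$ to $\Omega$ itself
when $\pom$ is uniformly rectifiable. We determine all open sets with this
property, and we find the best constant up to a dimensional factor. The answer
is an explicit Carleson condition on the distance to the boundary. No Ahlfors
regularity, corkscrew, capacity or connectivity hypothesis is needed in either
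direction, and it suffices to test on arbitrarily small Lipschitz perturbations
of balls.

For the complement of a closed set of Lebesgue measure zero, the condition holds
exactly when that set is contained in a uniformly rectifiable set. The same
condition governs the transference of square function estimates and of
$\eps$-approximability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a harmonic function $u$ in a Lipschitz domain $\Omega\subset\ree$, $n\ge1$,
three scale-invariant estimates are classical \cite{D1,D2}:
\begin{itemize}
\item[$(i)$] If $u$ is bounded, then $|\nabla u|^2\dist(X,\pom)\,dX$ is a
Carleson measure.
\item[$(ii)$] The square function of $u$ is controlled by its non-tangential
maximal function.
\item[$(iii)$] If $u$ is bounded, then it is \emph{$\eps$-approximable}: it lies
within $\eps$ of a function $\vp$ for which $|\nabla\vp|\,dX$ is a Carleson
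measure.
\end{itemize}

Hofmann, Martell and Mayboroda extended $(i)$ and $(iii)$ to the complement of a
uniformly rectifiable set in \cite{HMM1}. In \cite{HMM2} they showed that the
equation plays no role in the extension of $(i)$. If $\pom$ is uniformly
rectifiable, then, in the notation of Definition~\ref{defCME} below, every
$F\in L^2_{\rm loc}(\Omega)$ satisfies
\begin{equation}\label{eq:HMM}
\|F\|_{\CME(\Omega)}\le C\sup_{D}\|F\|_{\CME(D)}.
\end{equation}
Here $D$ runs over the bounded Lipschitz subdomains of $\Omega$ with character
at most $M$, and both $C$ and $M$ depend on the uniform rectifiability
constants.

Partial converses follow from results on harmonic functions. For corkscrew open
sets with Ahlfors-David regular boundary, $(i)$ implies uniform rectifiability,
by Garnett, Mourgoglou and Tolsa \cite{GMT}. Without Ahlfors regularity, Garnett
\cite{Ga} observed that $(i)$ and $(iii)$ still hold when $\pom$ lies in the
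uniformly rectifiable boundary of a subdomain. He proved the converse for
domains that satisfy both the corkscrew condition and the capacity density
condition.

In this paper we find the best constant in \eqref{eq:HMM} for \emph{every} open
set, up to a factor that does not depend on the set. We begin with the
definitions. Throughout, $\Omega$ is a non-empty proper open subset of $\ree$.
For an open set $D$ we put $\delta_D(X):=\dist(X,\ree\setminus D)$, $X\in\ree$,
and we write $\delta:=\delta_\Omega$.

\begin{definition}[\textbf{Carleson norm} and \textbf{CME}]\label{defCME}
For measurable functions $f,F$ on an open set $D$, let
\[
\|f\|_{\Car(D)}:=\sup_{x\in\partial D,\ r>0}\frac1{r^n}\iint_{B(x,r)\cap D}|f|\,dX,
\qquad
\|F\|_{\CME(D)}:=\big\||F|^2\delta_D\big\|_{\Car(D)} .
\]
\end{definition}

\begin{definition}[\textbf{ADR} and \textbf{UR}]\label{defUR}
A closed set $E\subset\ree$ of positive diameter is \textbf{Ahlfors-David
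regular} (ADR) if $\sigma(B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$,
where $\sigma:=H^n|_E$. It is \textbf{uniformly rectifiable} (UR) if, in
addition, a fixed portion of each such $E\cap B(x,r)$ lies in the image of an
$n$-dimensional ball of radius $r$ under a map with uniformly bounded Lipschitz
constant. The constants involved form the \textbf{UR character} of $E$.
\end{definition}

For an ADR set $E$, with the infimum taken over all hyperplanes $P$, set
\begin{align*}
b\beta(y,t)&:=\frac1t\inf_P\Big(\sup_{E\cap B(y,t)}\dist(\cdot,P)
+\sup_{P\cap B(y,t)}\dist(\cdot,E)\Big),\\
\bb_\gamma(E)&:=\sup_{x\in E,\ r>0}\frac1{r^n}\int_0^{\min\{r,\diam E\}}
\sigma\{y\in B(x,r): b\beta(y,t)>\gamma\}\,\frac{dt}t .
\end{align*}
The only result we need from the theory of UR sets is the bilateral weak
geometric lemma \cite[Theorem I.2.4]{DS2}: \emph{if $E$ is UR, then for each
$\gamma>0$ the number $\bb_\gamma(E)$ is bounded in terms of $\gamma$, $n$ and
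the UR character of $E$.}

\begin{definition}[\textbf{$\lambda$-balls}]
Let $0<\lambda\le1$. An open set $D$ is a \textbf{$\lambda$-ball} if
$B(X,R)\subset D\subset B(X,(1+\lambda)R)$ for some $X$ and $R$, and $D$ is
star-shaped with respect to every point of $B(X,R)$. For
$F\in L^2_{\rm loc}(\Omega)$ let
\[
[F]_\lambda:=\sup\Big\{\frac1{(\diam D)^n}\iint_D|F|^2\delta_D\,dX:\
D\subset\Omega\text{ is a $\lambda$-ball}\Big\}.
\]
\end{definition}

After rescaling, the boundary of a $\lambda$-ball is a radial graph over the
unit sphere with Lipschitz constant $O(\sqrt\lambda)$. So $\lambda$-balls are
bounded Lipschitz domains, and their Lipschitz and UR characters are bounded in
terms of $n$. Note that $[F]_\lambda\le\sup_D\|F\|_{\CME(D)}$, since
$[F]_\lambda$ tests each $D$ only at its largest scale.

\begin{definition}[\textbf{Flat points} and \textbf{the constant $\G_\eta$}]
Let $0<\eta<1$. A point $X\in\Omega$ is \textbf{$\eta$-flat} if there is a unit
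vector $\nu_X$ such that the affine function
$h_X(Y):=\delta(X)+(Y-X)\cdot\nu_X$ satisfies
\begin{equation}\label{eq:flat}
|\delta(Y)-h_X(Y)|\le\eta\,\delta(X)
\quad\text{whenever } |Y-X|<\delta(X)/\eta \text{ and } h_X(Y)\ge0 .
\end{equation}
Let $\B_\eta$ be the (open) set of points of $\Omega$ that are not $\eta$-flat,
let $L_t:=\{t<\delta<2t\}$, and put
\[
\G_\eta(\Omega):=\sup_{t>0}\ \sup_{x\in\pom,\ r>0}\ \frac1{r^n}
\iint_{B(x,r)\cap(\B_\eta\cup L_t)}\frac{dX}{\delta(X)} .
\]
\end{definition}

From a flat point, $\Omega$ looks like a half-space. Nothing is required behind
that half-space, and its boundary may be traced by a discrete set. The condition
$\G_\eta(\Omega)<\infty$ says that the other points obey a Carleson packing
condition, and that the boundary layers satisfy
$|L_t\cap B(x,r)|\lesssim t\,r^n$.

Our main result is the following.

\begin{theorem}[Transference of Carleson measure estimates]\label{t:main}
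There is $\eta_0=\eta_0(n)>0$ such that, with $\G(\Omega):=\G_{\eta_0}(\Omega)$,
the following hold for every open set $\Omega$.
\begin{itemize}
\item[$(i)$] If $\G(\Omega)<\infty$, then for all $0<\lambda\le1$ and all
$F\in L^2_{\rm loc}(\Omega)$,
\[
\|F\|_{\CME(\Omega)}\le C(n,\lambda)\,\G(\Omega)\,[F]_\lambda .
\]
\item[$(ii)$] The functions $F_t:=\delta^{-1}1_{\B_{\eta_0}\cup L_t}$ satisfy
$\sup_t\|F_t\|_{\CME(\Omega)}=\G(\Omega)$. On the other hand,
$\|F_t\|_{\CME(D)}\le C$ for every open $D\subset\Omega$ with UR boundary, where
$C$ depends only on $n$ and the UR character of $\partial D$.
\item[$(iii)$] If $\G(\Omega)=\infty$, there is $F\in L^2_{\rm loc}(\Omega)$
with $\|F\|_{\CME(\Omega)}=\infty$ such that $\|F\|_{\CME(D)}\le C$ for every
bounded open $D\subset\Omega$ with UR boundary, with $C$ as in $(ii)$.
\end{itemize}
\end{theorem}

Thus, for any fixed $M\ge M(n)$, the inequality \eqref{eq:HMM} holds if and only
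if $\G(\Omega)<\infty$, and its best constant is comparable to $\G(\Omega)$,
with factors depending only on $n$ and $M$. The answer is the same whether one
tests on $\lambda$-balls, on Lipschitz subdomains, on chord-arc subdomains, or
on subsets with UR boundary. One cannot take $\lambda=0$: balls, and even all
convex subdomains, are not enough (Appendix~\ref{app}).

The next result relates $\G$ to uniform rectifiability. By its first part,
Theorem~\ref{t:main} contains \eqref{eq:HMM}.

\begin{theorem}\label{t:UR}\
\begin{itemize}
\item[$(i)$] If $\pom$ is contained in a UR set, then $\G(\Omega)<\infty$.
\item[$(ii)$] Suppose that $|\Omega\cap B(x,r)|\ge a\,r^{n+1}$ for some $a>0$,
all $x\in\pom$ and all $0<r<\diam\Omega$. If $\G(\Omega)<\infty$, then $\pom$ is
contained in a UR set.
\item[$(iii)$] If $E$ is ADR and $0<\gamma\le\eta_0^2/200$, then
$\G(\ree\setminus E)\approx1+\bb_\gamma(E)$, with constants depending only on
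$n$, $\gamma$ and the ADR constant.
\end{itemize}
In particular, for a closed set $E\neq\emptyset$ of Lebesgue measure zero,
Carleson measure estimates transfer to $\ree\setminus E$ from its Lipschitz
subdomains if and only if $E$ is contained in a UR set.
\end{theorem}

Without the volume hypothesis $(ii)$ fails: transference holds in some open sets
whose boundary lies in no ADR set (Appendix~\ref{app}).

We turn to square functions. Since $\pom$ need not carry a useful surface
measure, we use the outer measure
\[
\hh(U):=\inf\Big\{\sum_i r_i^n:\ U\subset\bigcup_iB(x_i,r_i),\ x_i\in\pom\Big\},
\qquad U\subset\Omega,
\]
in the spirit of \cite{DT}.

\begin{theorem}[Transference of square function estimates]\label{t:SN}
Let $\G(\Omega)<\infty$ and $0<\lambda\le1$. Let $G\in L^2_{\rm loc}(\Omega)$
and $H\in C(\Omega)$ satisfy
$\iint_D|G|^2\delta_D\,dX\le(\diam D)^n\sup_D|H|^2$ for every $\lambda$-ball
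$D\subset\Omega$. Then
\begin{equation}\label{eq:SN}
\iint_\Omega|G|^2\delta\,dX\le C(n,\lambda)\,\G(\Omega)
\int_0^\infty\hh(\{|H|>s\})\,s\,ds .
\end{equation}
In every open set, the best constant in this implication is at least
$c(n)\,\G(\Omega)$.
\end{theorem}

When $\pom$ is ADR and unbounded, the Vitali covering lemma gives
$\hh(\{|H|>s\})\lesssim\sigma\{N_*H>s\}$, where $N_*$ is the non-tangential
maximal function. Then \eqref{eq:SN} is the $L^2$ bound for the area integral of
$G$ by $N_*H$.

Finally, $\eps$-approximability is obtained in \cite{HMM2} from a Carleson
measure estimate, an interior estimate, and $N<S$ bounds on chord-arc
subdomains. We show that it transfers by itself, with no loss in $\eps$.

\begin{theorem}[Transference of $\eps$-approximability]\label{t:eps}\
\begin{itemize}
\item[$(i)$] Let $\G(\Omega)<\infty$, let $0<\lambda\le1$, $\eps,A>0$, and let
$u$ be measurable on $\Omega$. Suppose that for every $\lambda$-ball
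$D\subset\Omega$ there is $\vp_D\in W^{1,1}_{\rm loc}(D)$ with
$\|u-\vp_D\|_{L^\infty(D)}\le\eps$ and $\|\nabla\vp_D\|_{\Car(D)}\le A$. Then
there is $\vp\in W^{1,1}_{\rm loc}(\Omega)$ with
\[
\|u-\vp\|_{L^\infty(\Omega)}\le\eps,\qquad
\|\nabla\vp\|_{\Car(\Omega)}\le C(n,\lambda)\,\G(\Omega)\,(A+\eps).
\]
\item[$(ii)$] If $\G(\Omega)=\infty$, there is a smooth $u:\Omega\to[0,1]$ with
the following two properties. First, $\|\nabla u\|_{\Car(D)}\le C$ for every
bounded open $D\subset\Omega$ with UR boundary, where $C$ depends only on $n$
and the UR character of $\partial D$. Second,
$\|\nabla\vp\|_{\Car(\Omega)}=\infty$ for every
$\vp\in W^{1,1}_{\rm loc}(\Omega)$ with $\|u-\vp\|_{L^\infty(\Omega)}\le1/3$.
\end{itemize}
\end{theorem}

All these results rest on Theorem~\ref{t:cover}, which covers an arbitrary open
set by $\lambda$-balls with a packing constant that is linear in $\G(\Omega)$.
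Decompositions of this kind begin with Jones \cite{J}, for simply connected
planar domains. In higher dimensions, the closest results are those of
Mourgoglou and Tolsa \cite{MT} and of Mourgoglou, Poggi and Tolsa \cite{MPT},
who use subdomains with small Lipschitz constant in corkscrew domains with UR
boundary, and those of Krandel \cite{K}, for Reifenberg flat or UR boundaries.
The two parts of $\G$ are analogous to the sum of Hausdorff measure and a count
of non-flat cubes in the traveling salesman theorems of Azzam and Schul
\cite{AS} and Azzam and Villa \cite{AV} for lower content regular sets. See
\cite{Hy} for general sets. One-sided approximation by half-spaces appears, for
ADR sets, in \cite{HLMN}.

Our construction takes place inside $\Omega$ and uses no measure on $\pom$. We
arrange nets on the level sets of $\delta$ into trees, in the manner of
\cite{Ch}. As in David and Semmes \cite{DS1,DS2}, we stop when the normal turns,
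and we pay for the turn with area. To see the gain in area we project in a
direction \emph{almost tangent} to the boundary, and count pieces of the
boundary in thin tubes, a device that goes back to David and Jerison \cite{DJ}.
The gain is then a large factor even for a small turn, so crude estimates
suffice. The turns are counted as in Doob's upcrossing inequality.

Section~\ref{s:appl} gives consequences for elliptic equations and systems. We
do not address the $N<S$ estimates of \cite{HMM2}, and we have not optimized the
dependence on $\lambda$.

\section{Preliminaries}\label{s:prelim}

We use the following conventions.
\begin{itemize}
\item $B(X,r)$ is an open ball, and $\kappa B$ is its concentric dilate.
\item $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$. Unless we say otherwise, $C$
depends only on $n$ and on the parameters in the statement being proved. It
never depends on $\Omega$ in any other way.
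\item For each $\eta$-flat point $X$ we fix one vector $\nu_X$ as in
\eqref{eq:flat}, and we put $\widehat X:=X-\delta(X)\nu_X$. Thus
$h_X(\widehat X)=0$.
\end{itemize}

\subsection{Flat points}

\begin{lemma}\label{l:flat}
Let $X$ be $\eta$-flat, with $\eta\le1/100$.
\begin{itemize}
\item[$(a)$] Every point of $B(X,\delta(X)/2)$ is $8\eta$-flat.
\item[$(b)$] Let $K\ge1$ and $\eta\le1/(4K)$. Suppose that $X'$ is $\eta$-flat,
$|X'-X|\le K\delta(X)$, $\delta(X')\ge\delta(X)/K$ and $h_X(X')\ge0$. Then
$|\nu_X-\nu_{X'}|\le C_K\eta$, and
\[
|h_X(Y)-h_{X'}(Y)|\le C_K\,\eta\,(\delta(X)+|Y-X|),\qquad Y\in\ree .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $\delta(X)=1$.

$(a)$ Let $X'\in B(X,1/2)$ and $h':=h_X+\delta(X')-h_X(X')$, so that
$|h'-h_X|\le\eta$. If $|Y-X'|<\delta(X')/(8\eta)$ and $h'(Y)\ge0$, then
\eqref{eq:flat} applies to $Y+\eta\nu_X$. This gives
$|\delta(Y)-h'(Y)|\le4\eta\le8\eta\,\delta(X')$.

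$(b)$ By \eqref{eq:flat}, $h_X(X')\ge1/K-\eta$. So on $B(X',1/(2K))$ both affine
functions are non-negative, and both are within $(K+1)\eta$ of $\delta$. Their
difference is affine, and the claim follows.
\end{proof}

\subsection{Nets on the level sets}

Let $\rho:=1/100$. For $k\in\ZZ$, let $V_k$ be a maximal subset of
$\{\delta=\rho^k\}$ with mutual distances at least $\rho^k/2$. The points of
$V:=\bigcup_kV_k$ are called \emph{vertices}, and we write $r_v:=\delta(v)$. The
balls $B(v,r_v/4)$, $v\in V$, are pairwise disjoint, and the balls $B(v,r_v/2)$
have bounded overlap. The \emph{cells}
\[
W_v:=\{Y:\ r_v\le\delta(Y)\le100\,r_v,\ \ |Y-v|\le\delta(Y)-r_v/2\}
\]
cover $\Omega$. Indeed, if $\rho^k\le\delta(Y)<\rho^{k-1}$, move $Y$ toward a
nearest boundary point until $\delta=\rho^k$, and take a nearest point of $V_k$.

For $\A\subset V$ set
\[
\m(\A):=\sum_{v\in\A}r_v^n,\qquad
\|\A\|:=\sup_{x\in\pom,\ r>0}r^{-n}\,\m(\A\cap B(x,r)).
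\]
The discrete counterpart of $\G_\eta(\Omega)$ is
\[
\Lambda_\eta:=\|V\cap\B_\eta\|+\sup_k\|V_k\| .
\]
If $v\in V\cap\B_\eta$, then $B(v,r_v/4)\subset\B_{\eta/8}$ by
Lemma~\ref{l:flat}$(a)$. If $v\in V_k$, then $B(v,r_v/4)\subset L_{3\rho^k/4}$.
Since also $V\neq\emptyset$, we obtain
\begin{equation}\label{eq:LambdaG}
2^{-n}\le\Lambda_\eta\le C(n)\,\G_{\eta/8}(\Omega),\qquad 0<\eta\le1/100 .
\end{equation}

\subsection{The trees}\label{ss:trees}

Fix a point $x_0\in\pom$, a number $K\ge200$, and $\eta>0$ small depending on
$K$. Here and in Section~\ref{s:cover}, \emph{flat} means $\eta$-flat, and the
constants in $O(\cdot)$ may depend on $K$ but not on $\eta$.

Let $w$ be a flat vertex, let $s\in\{\rho r_w,\,r_w/\rho\}$, and let
$Z\in B(w,Kr_w)$ satisfy $h_w(Z)=s$. By \eqref{eq:flat}, $\delta$ takes the
value $s$ on the segment with endpoints $Z\pm\eta r_w\nu_w$. Hence
\begin{equation}\label{eq:find}
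\text{there is a vertex $z$ with } r_z=s,\quad |z-Z|<0.6\,s,\quad
h_w(z)>0.4\,s .
\end{equation}

For a flat $w\in V_k$ put $w^\uparrow:=w+99\,r_w\nu_w$, and let $p(w)$ be a
point of $V_{k-1}$ nearest to $w^\uparrow$. By \eqref{eq:find},
$|p(w)-w|<1.6\,r_{p(w)}$ and $h_w(p(w))>0.4\,r_{p(w)}$. Summing a geometric
series, we get
\begin{equation}\label{eq:dist}
|w-p^i(w)|\le2\,r_{p^i(w)}\qquad\text{whenever $p^i(w)$ is defined.}
\end{equation}

\begin{definition}[\textbf{Terminal vertices} and \textbf{children}]
A vertex $v$ is \textbf{terminal} if $B(v,Kr_v)$ contains $x_0$, or contains a
non-flat vertex $z$ with $r_z\in\{r_v,\rho r_v\}$. Terminal vertices have no
children. The \textbf{children} of a non-terminal vertex $v$ are the flat
vertices $w$ with $p(w)=v$. We write $w\le v$ if $w=v$ or $w$ is a descendant of
$v$. A \textbf{root} is a vertex that is not a child of any vertex.
\end{definition}

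Every vertex has finitely many ancestors. Otherwise, by \eqref{eq:dist}, a large
ancestor $v$ would have $x_0\in B(v,Kr_v)$. Thus $V$ splits into rooted trees.
In a tree with more than one vertex, all vertices are flat.

If $w$ is a child of $v$, Lemma~\ref{l:flat}$(b)$ gives
\begin{equation}\label{eq:step}
|\nu_w-\nu_v|=O(\eta),\qquad h_w(Y)-h_v(Y)=O\big(\eta\,(r_w+|Y-w|)\big).
\end{equation}
If $w$ is flat and $Y\in W_w$, then $\delta\ge r_w/2$ on the segment $[Y,w]$.
This segment therefore misses $\{h_w=0\}$, so $h_w(Y)>0$ and \eqref{eq:flat}
applies to $Y$. Summing \eqref{eq:step} along a chain and using \eqref{eq:dist},
we find, for $v$ flat and $w\le v$,
\begin{equation}\label{eq:chain}
h_v=h_w+O(\eta r_v)\ \text{ on } B(w,Kr_w),\qquad
h_v=\delta+O(\eta r_v)\ \text{ on } W_w .
\end{equation}

Following \cite{DS2}, we call a finite set $\T\subset V$ \emph{coherent with top
$v$} if
\begin{itemize}
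\item $v\in\T$, and $w\le v$ for all $w\in\T$;
\item $w\in\T$ and $w\le u\le v$ imply $u\in\T$;
\item for each $w\in\T$, either all children of $w$ lie in $\T$, or none does.
\end{itemize}
We write $\cC(\T)$ for the set of minimal elements of $\T$. The elements of
$\T\setminus\cC(\T)$ are non-terminal.

A vertex $z$ is \emph{attached} to a non-terminal vertex $w$ if
\[
r_z=\rho r_w,\qquad |z-w|<Kr_w,\qquad h_w(z)\ge0 .
\]
Such a $z$ is flat, and Lemma~\ref{l:flat}$(b)$ applies with $X=w$, $X'=z$. The
next lemma says that near $\widehat v$ one cannot leave the descendants of $v$
by moving sideways.

\begin{lemma}\label{l:side}
Let $w\le v$ with $w$ non-terminal. If $z$ is attached to $w$ and
$|z-\widehat v|\le r_v/8$, then $p^i(z)=v$ for some $i\ge1$. Consequently:
\begin{itemize}
\item[$(a)$] Every non-terminal vertex has a child.
\item[$(b)$] Suppose that $\T$ is coherent with top $v$, that
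$w\in\T\setminus\cC(\T)$, and that $z$ is as above. Then either $z\in\T$, or
there is $u\in\cC(\T)$ with $r_u\ge r_w$ and $|z-u|\le2r_u$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w\ne v$, then $p(z)$ is attached to $p(w)$. Indeed, $r_{p(z)}=r_w$,
\[
|p(z)-p(w)|\le(K+2)\,r_w+2\,r_{p(w)}<K\,r_{p(w)},
\]
and $h_{p(w)}(p(z))=h_z(p(z))+O(\eta r_w)>0$. By induction, some
$z'=p^{i-1}(z)$ is attached to $v$. Then $|z'-z|\le2\rho r_v$ and
$\nu_{z'}=\nu_v+O(\eta)$, so
\[
|z'^{\uparrow}-v|
=\big|(z'-\widehat v)+0.99\,r_v\nu_{z'}-r_v\nu_v\big|
\le\big(\tfrac18+3\rho+O(\eta)\big)r_v<\frac{r_v}4 .
\]
The other vertices on the level of $v$ are at distance at least $r_v/2$ from
$v$. Hence $p(z')=v$.

For $(a)$, take $w=v$ and apply \eqref{eq:find} at $\widehat v+\rho r_v\nu_v$.

For $(b)$, go down the sequence $v=p^i(z),\dots,p(z),z$. If a term lies in
$\T\setminus\cC(\T)$, then the next term is its child and lies in $\T$. So
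either $z\in\T$, or $p^j(z)\in\cC(\T)$ for some $j\ge1$. In the second case use
\eqref{eq:dist}.
\end{proof}

\section{Covering an arbitrary open set by Lipschitz subdomains}\label{s:cover}

The aim of this section is the following result.

\begin{theorem}\label{t:cover}
Let $0<\lambda\le1$. There are $\eta=\eta(n,\lambda)\in(0,1/100]$ and
$C_0=C_0(n,\lambda)\ge1$ with the following property. Given an open set
$\Omega$, a set $U\subset\Omega$ and a point $x_0\in\pom$, there is a countable
family of $\lambda$-balls $D_j\subset\Omega$, with diameters $d_j$, such that:
\begin{itemize}
\item[$(a)$] Each $Y\in U$ satisfies $\delta_{D_j}(Y)\ge\delta(Y)/4$ for some
$j$.
\item[$(b)$] If $X\in D_j$, then $\dist(X,U)<C_0\,\delta(X)$,
$\delta(X)\le C_0\,d_j$ and $d_j\le C_0|X-x_0|$.
\item[$(c)$] A ball of radius $s$ meets at most $C_0$ of the $D_j$ with
$d_j\ge s$.
\item[$(d)$] For every ball $B\subset\ree$ of radius $s$,
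\[
\sum_{j:\,D_j\cap B\neq\emptyset}\min\{s,d_j\}^n\le C_0\,\Lambda_\eta\,s^n .
\]
\end{itemize}
\end{theorem}

By $(b)$ and $(c)$, the family is locally finite in $\Omega$ and has bounded
overlap. We shall see in \eqref{eq:compare} that $\Lambda_\eta$ may be replaced
by $\G(\Omega)$.

We use the trees of Section~\ref{ss:trees}, with the parameters chosen in this
order:
\[
\alpha:=\lambda/100,\qquad c_0:=(\alpha/600)^n,\qquad
K:=\lceil 2\cdot3^n c_0^{-3}\rceil,
\]
and finally $\eta$, small in terms of all of these.

\subsection{Projections}

The first lemma replaces lower Ahlfors regularity.

\begin{lemma}\label{l:shadow}
Let $\T$ be coherent with flat top $v$, and let $e$ be a unit vector with
$e\cdot\nu_v\ge\alpha$. Every line parallel to $e$ that meets
$B(\widehat v,\alpha r_v/100)$ contains a point $Y\in B(\widehat v,3\rho r_v)$
such that $|Y-u|\le6r_u$ for some $u\in\cC(\T)$.
\end{lemma}

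\begin{proof}
Normalize $r_v=1$ and put $\theta:=\alpha/100$. Let $Z\in B(\widehat v,\theta)$
and $\ell(s):=Z-se$ for $|s|\le1/50$. This segment lies in
$B(\widehat v,3\rho)$. For $w\in\T$ consider the open set
\[
A_w:=\{Y\in B(w,6r_w):\ h_w(Y)>\theta r_w\}.
\]
We have $\ell(-1/50)\in A_v$. Also $h_v(\ell(1/50))<-\theta$, while
$h_v\ge-C\eta$ on each $\overline{A_w}$ by \eqref{eq:chain}. So $\ell(1/50)$
lies in no $\overline{A_w}$. Let $s^*$ be the supremum of those $s$ with
$\ell(s)\in\bigcup_{w\in\T}A_w$, and let $Y:=\ell(s^*)$. Since $\T$ is finite,
$Y\in\overline{A_w}$ for some $w\in\T$, but $Y\notin A_{w'}$ for every
$w'\in\T$. If $w\in\cC(\T)$ we are done, so assume $w\notin\cC(\T)$.

We claim that $h_w(Y)\le3\rho r_w$. This is clear if $w=v$. Otherwise
$Y\in B(p(w),6r_{p(w)})\setminus A_{p(w)}$. Hence
$h_{p(w)}(Y)\le\theta r_{p(w)}\le\rho r_w$, and the claim follows from
\eqref{eq:step}.

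Move $Y$ parallel to $\nu_w$ until $h_w=\rho r_w$, and apply \eqref{eq:find}.
This gives a vertex $z$ attached to $w$ with $|Y-z|\le3r_z$. In particular
$|z-\widehat v|<1/8$. Moreover,
\[
h_z(Y)\ge\theta r_w-C\eta r_w>\theta r_z .
\]
Thus $Y$ lies in the set $A_z$ defined by the same formula, and so $z\notin\T$.
Lemma~\ref{l:side}$(b)$ now gives $u\in\cC(\T)$ with
$|Y-u|\le3r_z+2r_u\le6r_u$.
\end{proof}

Taking $e=\nu_v$ and comparing the areas of the projections onto $e^\perp$, we
get
\begin{equation}\label{eq:lower}
\m(\cC(\T))\ge c_0\,r_v^n\qquad\text{for every coherent $\T$ with top $v$.}
\end{equation}
(If $v$ is not flat, then $\T=\{v\}$ and this is trivial.)

The next lemma is the main step. It says that the vertices at which the boundary
has become parallel to $e$ cannot account for the projection unless their total
mass is very large.

\begin{lemma}\label{l:graze}
Let $\T$, $v$ and $e$ be as in Lemma~\ref{l:shadow}. Suppose that
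$\cC(\T)=\cC_0\cup\cC_1$, where every $u\in\cC_1$ satisfies $u\neq v$ and
$\nu_u\cdot e\le0<\nu_{p(u)}\cdot e$. Then
\[
r_v^n\le C\,\m(\cC_0)+\frac{c_0}2\,\m(\cC_1).
\]
\end{lemma}

\begin{proof}
Normalize $r_v=1$ and write $\cC:=\cC(\T)$. Let $\pi$ be the orthogonal
projection onto $e^\perp$, and let $\Delta_u:=\pi(\overline{B(u,6r_u)})$. Put
\[
\cC':=\{u\in\cC:\ |u-\widehat v|\le3\rho+Kr_u\}.
\]
By Lemma~\ref{l:shadow}, the discs $\Delta_u$, $u\in\cC'$, cover a disc of
radius $\alpha/100$. Discard every disc that is properly contained in another
disc of this finite family, and apply the Vitali lemma to the rest. We obtain
$\cC''\subset\cC'$ such that the discs $\Delta_u$, $u\in\cC''$, are pairwise
disjoint, none is properly contained in a disc $\Delta_{u'}$ with $u'\in\cC'$,
and
\begin{equation}\label{eq:vitali}
\m(\cC'')\ge3^{-n}c_0 .
\end{equation}

Fix $u\in\cC''\cap\cC_1$ and let $w:=p(u)$. Since $|\nu_u-\nu_v|\ge\alpha$, by
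\eqref{eq:step} there are at least $\alpha/(C\eta)$ generations between $v$ and
$u$. So $r_u\le\rho/K$ if $\eta$ is small. Also $\nu_w\cdot e=O(\eta)$, again by
\eqref{eq:step}. Hence the points
\[
Y_i:=u+2i\,r_u\,e,\qquad i=1,\dots,K,
\]
satisfy $h_w(Y_i)=r_u+O(\eta r_u)$. By \eqref{eq:find} there are vertices $z_i$
attached to $w$ with $|z_i-Y_i|<r_u$. They are distinct, and
\[
r_{z_i}=r_u,\qquad|\pi z_i-\pi u|<r_u,\qquad
|z_i-\widehat v|\le3\rho+(3K+1)r_u<1/8 .
\]

We claim that every $z_i$ lies in $\T$. If not, Lemma~\ref{l:side}$(b)$ gives
$u'\in\cC$ with $r_{u'}\ge100\,r_u$ and $|z_i-u'|\le2r_{u'}$. Then
\[
|u'-\widehat v|\le3\rho+\Big(\frac{3K+1}{100}+2\Big)r_{u'}\le3\rho+Kr_{u'},
\]
so $u'\in\cC'$. But $|\pi u-\pi u'|\le r_u+2r_{u'}$, so
$\Delta_u\subsetneq\Delta_{u'}$. This contradicts the choice of $\cC''$.

Apply \eqref{eq:lower} to the part of $\T$ below $z_i$. The elements of $\cC$
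below $z_i$ have total mass at least $c_0r_u^n$, and by \eqref{eq:dist} they
project into $\Delta_u$. These subsets of $\cC$ are therefore disjoint for
different pairs $(u,i)$. Hence $\m(\cC)\ge c_0K\,\m(\cC''\cap\cC_1)$. With
\eqref{eq:vitali},
\[
3^{-n}c_0\le\m(\cC_0)+\frac{\m(\cC_0)+\m(\cC_1)}{c_0K},
\]
and the lemma follows from the choice of $K$.
\end{proof}

\subsection{A corona decomposition}

Let $e$ be a unit vector. A vertex $w$ is an \emph{$e$-crossing} if it has an
ancestor $v$ such that
\[
\nu_v\cdot e\ge\alpha,\qquad \nu_w\cdot e\le0,\qquad
\nu_u\cdot e>0\ \text{ for all } w<u\le v .
\]
Fix a finite $\alpha$-dense subset $\mathcal E$ of the unit sphere. Let
$\mathrm{Top}$ consist of all roots and all $e$-crossings with $e\in\mathcal E$.

\begin{lemma}\label{l:pack}
$\|\mathrm{Top}\|\le C(n,\lambda)\,\Lambda_\eta$.
\end{lemma}

\begin{proof}
Fix $B=B(x,r)$ with $x\in\pom$, and an integer $N$. Let $\mathbf F$ be the set
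of vertices $w$ with $r_w\ge\rho^N$ such that $w\le v$ for some $v\in V\cap B$.
It is a finite subset of $3B$. Let $\cL$ be the set of its minimal elements. By
Lemma~\ref{l:side}$(a)$, each element of $\cL$ is terminal or lies in $V_N$.

A non-flat vertex makes only boundedly many vertices terminal, and these are
nearby and of comparable size. The point $x_0$ makes boundedly many vertices
terminal on each level, and the vertices in $3B$ have size less than $3r$. Since
$\Lambda_\eta\ge2^{-n}$, it follows that
\begin{equation}\label{eq:leaves}
\m(\cL)\lesssim\Lambda_\eta\,r^n .
\end{equation}
By \eqref{eq:lower}, the roots in $\mathbf F$ have total mass at most
$c_0^{-1}\m(\cL)$.

Now fix $e\in\mathcal E$, and let $\mathcal X$ be the set of $e$-crossings in
$\mathbf F$. For $v\in\mathcal X$, let $\cN(v)$ be the set of maximal elements
of $\{w\in\mathcal X:w<v\}$. Let $\cL(v)$ be the set of $w\in\cL$ such that $v$
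is the smallest element of $\mathcal X$ with $w\le v$. The sets $\cN(v)$ are
disjoint subsets of $\mathcal X$, and the sets $\cL(v)$ are disjoint subsets of
$\cL$. We claim that
\begin{equation}\label{eq:onestep}
r_v^n\le C\,\m(\cL(v))+\tfrac12\,\m(\cN(v)),\qquad v\in\mathcal X .
\end{equation}

Descend from $v$ along every chain, and stop at the first vertex $u$ (possibly
$v$) such that $u\in\cL$ or $\nu_u\cdot e\ge\alpha$. The vertices visited form a
coherent set. Let $\cU$ be the set of its minimal elements, so that
$c_0r_v^n\le\m(\cU)$ by \eqref{eq:lower}. Since $\nu_v\cdot e\le0$, no visited
vertex other than $v$ is an $e$-crossing. In particular
$\cU\cap\cL\subset\cL(v)$.

From each $u\in\cU\setminus\cL$ descend again, and stop at the first $w$ such
that $w\in\cL$ or $\nu_w\cdot e\le0$. The stopping vertices with
$\nu_w\cdot e\le0$ belong to $\cN(v)$, and the others belong to $\cL(v)$. Apply
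Lemma~\ref{l:graze} with top $u$, taking these two sets as $\cC_1$ and $\cC_0$.
Summing over $u$,
\[
c_0\,r_v^n\le\m(\cU)\le C\,\m(\cL(v))+\frac{c_0}2\,\m(\cN(v)),
\]
which is \eqref{eq:onestep}.

Sum \eqref{eq:onestep} over the finite set $\mathcal X$ and absorb the last
term. This gives $\m(\mathcal X)\lesssim\m(\cL)$. Finally, sum over
$e\in\mathcal E$, use \eqref{eq:leaves}, and let $N\to\infty$.
\end{proof}

For $v\in\mathrm{Top}$, let $\sbf(v)$ be the set of vertices $w$ such that $v$
is the smallest element of $\mathrm{Top}$ with $w\le v$. These sets partition
$V$. If $w\in\sbf(v)$ and $w\le u\le v$, then $u\in\sbf(v)$. If $v$ is not flat,
then $\sbf(v)=\{v\}$. If $v$ is flat, then
\begin{equation}\label{eq:angle}
|\nu_w-\nu_v|\le4\alpha,\qquad w\in\sbf(v).
\end{equation}
To see this, suppose not, and let $e_0:=(\nu_v-\nu_w)/|\nu_v-\nu_w|$. Then
$e_0\cdot\nu_v=-e_0\cdot\nu_w>2\alpha$. So some $e\in\mathcal E$ has
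$e\cdot\nu_v\ge\alpha$ and $e\cdot\nu_w\le0$. The largest $u$ with $w\le u<v$
and $e\cdot\nu_u\le0$ is an $e$-crossing, contrary to $w\in\sbf(v)$.

\subsection{The subdomains}

We first show that $\Omega$ contains a wide cone above each cell of $\sbf(v)$.

\begin{lemma}\label{l:cone}
Let $v\in\mathrm{Top}$ be flat, $w\in\sbf(v)$ and $Y\in W_w$. If
$|Z-Y|\le Kr_v$ and $(Z-Y)\cdot\nu_v\ge6\alpha|Z-Y|$, then
\[
\delta(Z)\ge\tfrac12\delta(Y)+\alpha|Z-Y| .
\]
\end{lemma}

\begin{proof}
Let $u$ be the smallest vertex with $w\le u\le v$ and $Kr_u\ge|Z-Y|$. Either
$u=w$ or $|Z-Y|>K\rho r_u\ge r_u$. In both cases $r_u\le\delta(Y)+|Z-Y|$. By
\eqref{eq:chain} and \eqref{eq:angle},
\[
h_u(Z)=h_u(Y)+(Z-Y)\cdot\nu_u\ge\delta(Y)+2\alpha|Z-Y|-C\eta r_u>0 .
\]
Since $|Z-u|\le2Kr_u$, \eqref{eq:flat} gives $\delta(Z)\ge h_u(Z)-\eta r_u$. The
claim follows for $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
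For $v\in\mathrm{Top}$ put $U_v:=U\cap\bigcup_{w\in\sbf(v)}W_w$, and discard $v$
if $U_v=\emptyset$. The sets $U_v$ cover $U$. Each $Y\in U_v$ satisfies
$|Y-v|\le100\,r_v$ and $\delta(Y)\le100\,r_v$.

If $v$ is not flat, we associate with it the balls $B(Y,\delta(Y)/2)$, where $Y$
runs over a maximal $r_v/8$-separated subset of $U_v$. There are boundedly many
of them, and they give $(a)$ on $U_v$.

If $v$ is flat, let $R:=10\,r_v/\alpha$ and
$B_v:=B(v+R\nu_v,(1-24\alpha)R)$. We associate with $v$ the single open set
\[
D_v:=\bigcup_{Y\in U_v}\operatorname{conv}\big(B_v\cup B(Y,\delta(Y)/4)\big).
\]
It gives $(a)$ on $U_v$. It is star-shaped with respect to every point of $B_v$,
and it lies in $B(v+R\nu_v,(1+13\alpha)R)$. Since
$1+13\alpha\le(1+\lambda)(1-24\alpha)$, it is a $\lambda$-ball.

For $P\in B_v$ and $Y\in U_v$ we have
\[
(P-Y)\cdot\nu_v\ge14\alpha R,\qquad|P-Y|\le2R\le Kr_v .
\]
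So Lemma~\ref{l:cone} applies to every $Z\in[Y,P]$. Each $X\in D_v$ is within
$\delta(Y)/4$ of such a point $Z$, and hence
$\delta(X)\ge\delta(Y)/4+\alpha|Z-Y|$. In particular $D_v\subset\Omega$.

Let $\{D_j\}$ be the family of all the sets just constructed. If $D_j$ is
associated with $v$, then $d_j\approx r_v$ and $D_j\subset B(v,Cr_v)$. Moreover,
in both cases,
\begin{equation}\label{eq:near}
\text{for each $X\in D_j$ there is $Y\in U_v$ with }\
\delta(Y)+|X-Y|\lesssim\delta(X).
\end{equation}

This gives the first two inequalities in $(b)$. For the third, take $Y$ as in
\eqref{eq:near}, say $Y\in W_w$ with $w\in\sbf(v)$. Since
$\delta(X)\le|X-x_0|$, we have $|Y-x_0|\lesssim|X-x_0|$. If $w=v$, then
$r_v\le\delta(Y)\le|Y-x_0|$. If $w\ne v$, then $v$ is non-terminal, so
$|Y-x_0|\ge(K-100)\,r_v$. In either case $d_j\lesssim|X-x_0|$.

For $(c)$, let $B=B(Z,s)$ and $t:=s+\delta(Z)$. Suppose that $X\in D_j\cap B$,
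that $d_j\ge s$, and that $D_j$ is associated with $v$. Then
$t\le2s+\delta(X)\lesssim r_v$ and $\delta(X)\le t$. By \eqref{eq:near} there is
$w\in\sbf(v)$ with $r_w+|w-Z|\lesssim t$. So the chain from $w$ to $v$ contains
a vertex $u\in\sbf(v)$ with $r_u\approx t$ and $|u-Z|\lesssim t$. There are
boundedly many such vertices, and each determines $v$. This proves $(c)$.

For $(d)$, the terms with $d_j\ge s$ are controlled by $(c)$. If $D_j$ meets
$B(Z,s)$ and $d_j<s$, its vertex $v$ satisfies $|v-Z|+\dist(v,\pom)\lesssim s$.
All these vertices lie in one ball $B(x,Cs)$ with $x\in\pom$, and
Lemma~\ref{l:pack} completes the proof.
\end{proof}

\section{Transference of Carleson measure estimates}\label{s:CME}

\subsection{Non-flat points inside a subdomain}

The converse statements all come from the next lemma. Flatness, $L_t$ and
$\delta$ refer to $\Omega$, while the bound depends only on $\Gamma$.

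\begin{lemma}\label{l:sub}
Let $\Gamma$ be ADR, and let $D\subset\Omega$ be open with
$\partial D\subset\Gamma$. Let $0<\eta\le1/100$, $0<\gamma\le\eta^2/200$ and
$t>0$. Put $s(X):=\dist(X,\Gamma)$ and
$A:=\B_\eta\cup L_t\cup\{s\le\delta/2\}$. Then
\[
\iint_{B(x,r)\cap D\cap A}\frac{dX}{\delta(X)}
\le C\,(1+\bb_\gamma(\Gamma))\,r^n,\qquad x\in\Gamma,\ r>0,
\]
where $C$ depends only on $n$, $\eta$ and the ADR constant of $\Gamma$.
\end{lemma}

\begin{proof}
Write $\sigma:=H^n|_\Gamma$, and note that $s\le\delta$ on $D$. By the ADR
property, $|\{s<2t\}\cap B(x,r)|\lesssim tr^n$, which takes care of $L_t$. The
points with $s(X)\ge\eta\diam\Gamma/10$ satisfy $|X-x|\lesssim\delta(X)$, so
they also contribute $O(r^n)$.

Let $X\in B(x,r)\cap D$ with $0<s:=s(X)<\eta\diam\Gamma/10$. Put
$\tau:=\eta s/10$ and $B_X:=B(X,4s/\eta)$, and consider two conditions.
\begin{itemize}
\item[(1)] There is a hyperplane $P$ such that $\dist(\cdot,P)\le\tau$ on
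$\Gamma\cap B_X$ and $\dist(\cdot,\Gamma)\le\tau$ on $P\cap B_X$.
\item[(2)] $\delta\le\tau$ on $\Gamma\cap B_X$.
\end{itemize}

\emph{If both hold, then $X\notin\B_\eta\cup\{s\le\delta/2\}$.} By (2),
$s\le\delta(X)\le s+\tau$. Let $g$ be the signed distance to $P$, with
$g(X)\ge0$. By (1), $|g(X)-s|\le\tau$. The convex set $B_X\cap\{g>\tau\}$
contains $X$ and misses $\partial D$, so it lies in $D$. Together with (1) and
(2), this gives
\[
g(Y)-\tau\le\delta(Y)\le|g(Y)|+2\tau,\qquad Y\in B(X,\delta(X)/\eta).
\]
The function $h:=g+\delta(X)-g(X)$ is within $2\tau$ of $g$. Hence
$|\delta-h|\le4\tau\le\eta\,\delta(X)$ at the points of this ball where $h\ge0$.
So $X$ is $\eta$-flat.

\emph{The points where} (1) \emph{fails.} Let $y\in\Gamma\cap B(X,2s)$ and
$5s/\eta<q<10s/\eta$. Then $B_X\subset B(y,q)$, and so $b\beta(y,q)>\gamma$.
Therefore
\[
\frac1{\delta(X)}\le\frac1s\lesssim
\int_0^{\min\{10r/\eta,\ \diam\Gamma\}}\!\!\int_{B(x,3r)}
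1_{\{b\beta(y,q)>\gamma\}}\,\frac{1_{B(y,q)}(X)}{q^{n+1}}\,d\sigma(y)\,\frac{dq}q .
\]
The integral in $X$ of the right side is $O(\bb_\gamma(\Gamma)\,r^n)$.

\emph{The points where} (2) \emph{fails.} Pick $y_0\in\Gamma\cap B_X$ with
$\delta(y_0)>\tau$. The set $\Gamma\cap B(y_0,\tau/2)$ has measure $\approx s^n$,
and its points $y$ satisfy
\[
s\le|X-y|\lesssim s\lesssim\delta(y)\le\delta(X)+|X-y|\lesssim\delta(X).
\]
Therefore
\[
\frac1{\delta(X)}\lesssim\int_{\Omega\cap B(x,Cr)}
\frac{1_{B(y,C\delta(y))}(X)}{|X-y|^n\,\delta(y)}\,d\sigma(y).
\]
The integral in $X$ of the right side is $O(\sigma(B(x,Cr)))=O(r^n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}, parts $(i)$ and $(ii)$}

Let $F_{\eta,t}:=\delta^{-1}1_{\B_\eta\cup L_t}$, with $\eta\le1/100$. By
definition, $\sup_t\|F_{\eta,t}\|_{\CME(\Omega)}=\G_\eta(\Omega)$. Let
$D\subset\Omega$ have UR boundary. Apply Lemma~\ref{l:sub} with
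$\Gamma=\partial D$, and use $\delta_D\le\delta$ and the bilateral weak
geometric lemma. We get
\begin{equation}\label{eq:test}
\|F_{\eta,t}\|_{\CME(D)}\le C,
\end{equation}
with $C$ depending only on $n$, $\eta$ and the UR character of $\partial D$. We
set $\eta_0:=\eta(n,1)/8$, with $\eta(n,1)$ from Theorem~\ref{t:cover}. Then
\eqref{eq:test} proves $(ii)$.

Next let $B=B(x,r)$ with $x\in\pom$. Apply Theorem~\ref{t:cover} with $U=\Omega$
and $x_0=x$. By $(b)$, every $D_j$ that meets $B$ has $d_j\le C_0r$. So $(a)$
and $(d)$ give
\begin{equation}\label{eq:transfer}
\iint_{B\cap\Omega}|F|^2\delta
\le4\sum_{D_j\cap B\neq\emptyset}\iint_{D_j}|F|^2\delta_{D_j}
\le4\,[F]_\lambda\sum_{D_j\cap B\neq\emptyset}d_j^n
\lesssim\Lambda_{\eta(n,\lambda)}\,[F]_\lambda\,r^n .
\end{equation}

Use this first with $\lambda=1$ and $F=F_{\eta,t}$. By \eqref{eq:test} and
\eqref{eq:LambdaG}, for every $\eta\le1/100$,
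\begin{equation}\label{eq:compare0}
\G_\eta(\Omega)\le C(n,\eta)\,\Lambda_{8\eta_0}\le C(n,\eta)\,\G(\Omega).
\end{equation}
Applying \eqref{eq:LambdaG} once more, we obtain
\begin{equation}\label{eq:compare}
\Lambda_{\eta(n,\lambda)}\le C(n,\lambda)\,\G(\Omega),\qquad0<\lambda\le1 .
\end{equation}
Now $(i)$ follows from \eqref{eq:transfer}. \qed

\subsection{Proof of Theorem~\ref{t:main}$(iii)$ and
Theorem~\ref{t:eps}$(ii)$}

Assume $\G(\Omega)=\infty$ and put $V^b:=V\cap\B_{8\eta_0}$. By
\eqref{eq:compare0}, $\|V^b\|+\sup_k\|V_k\|=\infty$. We can therefore choose
$a_k\ge0$ with
\[
\sum_ka_k\le1,\qquad\|V^b\|+\sup_{k:\,a_k>0}a_k\|V_k\|=\infty .
\]
Set $s_v:=r_v/8$ for $v\in V^b$, and $s_v:=a_k^{1/n}r_v/8$ for
$v\in V_k\setminus V^b$. Then
\begin{equation}\label{eq:div}
\sup_{x\in\pom,\ r>0}\ \frac1{r^n}\sum_{v\in V\cap B(x,r)}s_v^n=\infty .
\end{equation}
Fix $\psi\in C_c^\infty(B(0,3/4))$ with $0\le\psi\le1$ and $\psi=1$ on
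$B(0,1/2)$. Define
\[
u(X):=\sum_{v:\,s_v>0}\psi\Big(\frac{X-v}{s_v}\Big).
\]
The supports are disjoint and locally finite in $\Omega$. If
$\|u-\vp\|_{L^\infty(\Omega)}\le1/3$, the Poincar\'e inequality gives
$\iint_{B(v,s_v)}|\nabla\vp|\gtrsim s_v^n$. So
$\|\nabla\vp\|_{\Car(\Omega)}=\infty$ by \eqref{eq:div}.

Now let $D\subset\Omega$ be bounded and open with UR boundary. Let $B=B(x,r)$
with $x\in\partial D$. We may assume $r\le\diam D$. The term of $u$ indexed by
$v$ contributes at most $C\min\{s_v,r\}^n$ to $\iint_{B\cap D}|\nabla u|$, and
it contributes only if $B(v,s_v)$ meets $B\cap D$. We split these vertices into
three classes.

\emph{Vertices with $r_v>r$.} The disjoint sets $B(v,r_v/4)\cap2B$ each contain
a ball of radius $r/8$. So there are boundedly many such $v$, and they
contribute $O(r^n)$.

\emph{Vertices with $r_v\le r$ such that $B(v,r_v/4)$ meets $\partial D$.} Here
$r_v^n\lesssim H^n(\partial D\cap B(v,r_v/2))$. By bounded overlap, they
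contribute $O(H^n(\partial D\cap2B))=O(r^n)$.

\emph{Vertices with $r_v\le r$ and $B(v,r_v/4)\subset D$.} As in the proof of
\eqref{eq:LambdaG}, the sum of $s_v^n$ over this class is at most a constant
times
\[
\iint_{2B\cap D\cap\B_{\eta_0}}\frac{dX}{\delta(X)}
+\sum_ka_k\iint_{2B\cap D\cap L_{3\rho^k/4}}\frac{dX}{\delta(X)} .
\]
This is $O(r^n)$ by Lemma~\ref{l:sub}.

Thus $\|\nabla u\|_{\Car(D)}\le C$, which proves Theorem~\ref{t:eps}$(ii)$. For
Theorem~\ref{t:main}$(iii)$, take $F:=(|\nabla u|/\delta)^{1/2}$. Then
$|F|^2\delta=|\nabla u|$ and $|F|^2\delta_D\le|\nabla u|$. \qed

\subsection{Proof of Theorem~\ref{t:UR}}

Part $(i)$ and the upper bound in $(iii)$ are Lemma~\ref{l:sub} with $D=\Omega$.

\smallskip
\emph{Part $(ii)$.} Here constants may depend on $a$ and $\G(\Omega)$. Let
$x\in\pom$, $0<r<\diam\Omega$ and $\theta:=a/(8\G(\Omega))$. The layers $L_t$
with $t=(2/3)^i\theta r$, $i\ge1$, cover $\{0<\delta<\theta r\}$. Hence
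\[
|B(x,r)\cap\{0<\delta<\theta r\}|\le4\,\G(\Omega)\,\theta\,r^{n+1}<a\,r^{n+1}.
\]
So $B(x,r)$ contains a point $X$ with $\delta(X)\ge\theta r$.

Take $\{D_j\}$ from Theorem~\ref{t:cover} with $\lambda=1$ and $U=\Omega$, and
put
\[
\Gamma:=\pom\cup\bigcup_j\partial D_j\subset\overline\Omega,\qquad
\mu:=\sum_jH^n|_{\partial D_j}.
\]
The set $\Gamma$ is closed, because the family is locally finite in $\Omega$. By
$(d)$ and \eqref{eq:compare}, $\mu(B(y,r))\lesssim r^n$ for all balls.

Let $y\in\Gamma$ and $0<r<\diam\Omega$. We claim that some $\partial D_j$ with
$d_j\gtrsim r$ meets $B(y,r/2)$. If $\delta(y)\ge r/4$, take any $j$ with
$y\in\partial D_j$, and use $(b)$. Otherwise choose $x\in\pom\cap B(y,r/4)$,
then $X\in B(x,r/4)$ with $\delta(X)\gtrsim r$, and then $D_j\ni X$. We have
$d_j\gtrsim r$ by $(b)$, and $\partial D_j$ meets $[X,x]$. This proves the
claim.

It follows that $\partial D_j\cap B(y,r)$ contains a bi-Lipschitz image, with
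uniform constants, of an $n$-dimensional ball of radius $\approx r$. Thus
$\mu(B(y,r))\approx r^n$ at every point $y$ of $\Gamma=\operatorname{supp}\mu$.
By the standard density comparison, $\mu\approx H^n|_\Gamma$. Hence $\Gamma$ is
ADR, and it is UR by the same claim.

\smallskip
\emph{The lower bound in $(iii)$.} Let $\Omega=\ree\setminus E$. Since $E$ is
ADR, there is $c_1\in(0,1)$ such that every ball of radius $s$ contains a point
with $\delta\ge c_1s$. Put $\theta:=\gamma/100$ and $\eta:=c_1\theta/200$. Let
$y\in E$ and $t>0$, and suppose that all $X\in B(y,t)$ with
$\delta(X)\ge c_1\theta t$ are $\eta$-flat. We claim that
$b\beta(y,t)\le\gamma$.

Normalize $t=1$. Choose $X_1\in B(y,\theta)$, and then
$X_2\in B(y-4\theta\nu_{X_1},\theta)$, with $\delta(X_i)\ge c_1\theta$. Write
$h_i:=h_{X_i}$ and $\nu_i:=\nu_{X_i}$. Then
\[
|h_1(y)|\le2\theta,\qquad|h_2(y)|\le10\theta,\qquad h_1(X_2)<0,
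\]
and $|\delta-h_i|\le\eta$ on $B(y,100)\cap\{h_i\ge0\}$. The convex set
$B(y,100)\cap\{h_2>2\eta\}$ contains $X_2$, and $\delta>\eta$ on it. So it
misses $\{h_1=0\}$, and it lies in $\{h_1<0\}$.

This forces $b:=|\nu_1+\nu_2|\le\theta$. Otherwise, at the point
$y+50(\nu_1+\nu_2)/b$ we would have $h_i\ge25b-10\theta>2\eta$ for both $i$.
Hence every $z\in E\cap B(y,1)$ satisfies $h_1(z)+h_2(z)\ge-13\theta$. It also
satisfies $h_i(z)\le\eta$, so $|h_1(z)|\le14\theta$. Finally, $\delta\le\eta$ on
$\{h_1=0\}\cap B(y,1)$. Thus $b\beta(y,1)\le15\theta\le\gamma$, as claimed.

By the claim and Lemma~\ref{l:flat}$(a)$, if $b\beta(y,t)>\gamma$ then
$|\B_{\eta/8}\cap B(y,2t)|\gtrsim t^{n+1}$. For $x\in E$, Fubini's theorem now
gives
\[
\int_0^r\sigma\{y\in B(x,r):b\beta(y,t)>\gamma\}\,\frac{dt}t
\lesssim\iint_{\B_{\eta/8}\cap B(x,3r)}\int_{\delta(X)/2}^\infty\frac{dt}{t^2}\,dX
\lesssim\G_{\eta/8}(\Omega)\,r^n .
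\]
By \eqref{eq:compare0} and \eqref{eq:LambdaG}, we conclude that
$1+\bb_\gamma(E)\lesssim\G(\Omega)$. \qed

\section{Transference of square function estimates and of
$\eps$-approximability}

\begin{proof}[Proof of Theorem~\ref{t:SN}]
With $C_0$ from Theorem~\ref{t:cover}, define on $\Omega$ the lower
semicontinuous function
\[
H^*(Y):=\sup\{|H(X)|:\ X\in\Omega,\ |X-Y|<C_0\,\delta(X)\}.
\]
Given $s>0$ and $x\in\pom$, apply Theorem~\ref{t:cover} with $U=\{H^*\le2s\}$
and $x_0=x$. By $(b)$, $|H|\le2s$ on every $D_j$. Arguing as in
\eqref{eq:transfer} and using \eqref{eq:compare}, we get
\begin{equation}\label{eq:level}
\iint_{B(x,r)\cap\{H^*\le2s\}}|G|^2\delta\,dX\lesssim\G(\Omega)\,s^2r^n,
\qquad r>0 .
\end{equation}
If balls $B_i$ centered on $\pom$ cover $\{|H|>s\}$, then the balls
$(1+C_0)B_i$ cover $\{H^*>s\}$. Hence
\[
\iint_{\{s<H^*\le2s\}}|G|^2\delta\,dX\lesssim\G(\Omega)\,s^2\,\hh(\{|H|>s\}).
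\]
Now sum over $s=2^k$, $k\in\ZZ$. The set $\{H^*=0\}$ contributes nothing, by
\eqref{eq:level}. If $H^*(Y)=\infty$ for some $Y$, then
$\hh(\{|H|>s\})\gtrsim\delta(Y)^n$ for all $s$, and \eqref{eq:SN} is trivial.
This proves \eqref{eq:SN}.

For the last assertion, let $B=B(x,r)$ with $x\in\pom$. Take $G=F_t1_B$ and
$H=C(n)\phi$, where $\phi$ is continuous and $1_B\le\phi\le1_{2B}$. The
hypothesis holds by Theorem~\ref{t:main}$(ii)$, and the integral on the right of
\eqref{eq:SN} is $O(r^n)$. Take the supremum over $B$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eps}$(i)$]
Take $\{D_j\}$ from Theorem~\ref{t:cover} with $U=\Omega$. On $\Omega$ define
the locally Lipschitz functions
\[
\psi_j:=\min\big\{1,\ (8\,\delta_{D_j}/\delta-1)_+\big\},\qquad
\chi_j:=\psi_j\Big/\sum_i\psi_i .
\]
The sum is locally finite, and it is at least $1$ by $(a)$. The support of
$\psi_j$ relative to $\Omega$ lies in $D_j$. Also
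$|\nabla\psi_j|\le16\,\delta^{-1}1_{D_j\cap\{\delta_{D_j}\le\delta/4\}}$ almost
everywhere. So Lemma~\ref{l:sub}, with $\Gamma=\partial D_j$, gives
$\|\nabla\psi_j\|_{\Car(D_j)}\le C(n)$.

Let $\vp:=\sum_j\chi_j\vp_{D_j}$. Then $\vp\in W^{1,1}_{\rm loc}(\Omega)$ and
$\|u-\vp\|_{L^\infty(\Omega)}\le\eps$. We have $\sum_j\nabla\chi_j=0$ and
$\sum_j|\nabla\chi_j|\le2\sum_j|\nabla\psi_j|$. Therefore
\[
|\nabla\vp|=\Big|\sum_j\chi_j\nabla\vp_{D_j}+\sum_j(\vp_{D_j}-u)\nabla\chi_j\Big|
\le\sum_j1_{D_j}\big(|\nabla\vp_{D_j}|+2\eps|\nabla\psi_j|\big).
\]
If a ball $B=B(x,r)$ with $x\in\pom$ meets $D_j$, then it meets $\partial D_j$.
So the integral of the $j$-th term over $B$ is at most
$C(A+\eps)\min\{r,d_j\}^n$. Sum over $j$ using $(d)$ and \eqref{eq:compare}.
\end{proof}

\section{Applications: elliptic equations and systems}\label{s:appl}

We combine our theorems with three known estimates in a bounded Lipschitz domain
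$D$. In each, the constant depends on $D$ only through its Lipschitz character.
\begin{itemize}
\item[$(1)$] Let $A$ be a real, bounded, uniformly elliptic matrix on
$\Omega\supset D$, with $|\nabla A|\,\delta\in L^\infty(\Omega)$ and
$\|\nabla A\|_{\CME(\Omega)}<\infty$. Weak solutions of
$\operatorname{div}A\nabla u=0$ satisfy
$\|\nabla u\|_{\CME(D)}\lesssim\|u\|^2_{L^\infty(D)}$. See \cite{KP} and the
applications section of \cite{HMM2}.
\item[$(2)$] Let $L$ be a homogeneous system of order $2m$ with real, constant,
symmetric coefficients, satisfying the Legendre-Hadamard condition. Solutions of
$Lu=0$ satisfy
$\iint_D|\nabla^mu|^2\delta_D\lesssim(\diam D)^n\|\nabla^{m-1}u\|^2_{L^\infty(D)}$
\cite[Theorem 2]{DKPV}.
\item[$(3)$] If $u$ is harmonic in $D$, $|u|\le1$ and $0<\eps<1$, there is
$\vp\in W^{1,1}_{\rm loc}(D)$ with $|u-\vp|\le\eps$ and
$\|\nabla\vp\|_{\Car(D)}\lesssim1/\eps$ \cite{D1}.
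\end{itemize}
Theorems~\ref{t:main}, \ref{t:SN} and \ref{t:eps}, with $\lambda=1$, give the
following at once.

\begin{corollary}
Let $\Omega$ be any open set with $\G(\Omega)<\infty$.
\begin{itemize}
\item[$(i)$] Let $u$ solve in $\Omega$ an equation as in $(1)$, with $m:=1$, or
a system as in $(2)$. Then
\begin{align*}
\|\nabla^mu\|_{\CME(\Omega)}&\le C\,\G(\Omega)\,\|\nabla^{m-1}u\|^2_{L^\infty(\Omega)},\\
\iint_\Omega|\nabla^mu|^2\delta\,dX&\le
C\,\G(\Omega)\int_0^\infty\hh(\{|\nabla^{m-1}u|>s\})\,s\,ds,
\end{align*}
where $C$ depends only on $n$ and the constants of the operator.
\item[$(ii)$] If $u$ is harmonic in $\Omega$, $|u|\le1$ and $0<\eps<1$, there is
$\vp\in W^{1,1}_{\rm loc}(\Omega)$ with $|u-\vp|\le\eps$ and
$\|\nabla\vp\|_{\Car(\Omega)}\le C(n)\,\G(\Omega)/\eps$.
\end{itemize}
\end{corollary}

For complements of UR sets, the rate in $(ii)$ may be compared with the bounds
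of order $\eps^{-2}$ in \cite{HMM1,HT}.

Suppose now that $\Omega$ is a domain with the corkscrew and capacity density
conditions. By \cite[Theorem 1.1]{Ga}, the Carleson measure estimate for all
bounded harmonic functions forces $\pom$ to lie in a UR set. So in this class
that estimate is equivalent to $\G(\Omega)<\infty$. For this last equivalence
some capacity assumption is needed: on $\ree\setminus\ZZ^{n+1}$ all bounded
harmonic functions are constant, while $\G=\infty$.

\appendix

\section{Two examples}\label{app}

\subsection*{Convex subdomains do not suffice}
Let $\Omega=\{|X|>1\}$, so that $\G(\Omega)<\infty$. Put $t_k:=2^{-2^k}$ and
$F:=\delta^{-1}\sum_{k\ge1}1_{L_{t_k}}$. Each layer contributes a fixed amount
to $\iint|F|^2\delta$, so $\|F\|_{\CME(\Omega)}=\infty$.

A convex open set $D\subset\Omega$ lies in a half-space $\{X\cdot q>1\}$ with
$|q|=1$. Since $\sqrt{t_k}=t_{k-1}$, we get
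$D\cap L_{t_k}\subset B(q,Ct_{k-1})$. So for every ball $B$ of radius $r$,
\[
\iint_{B\cap D}|F|^2\delta_D\,dX\lesssim
\sum_{k\ge1}\min\big\{r^{n+1}/t_k,\ r^n,\ t_{k-1}^n\big\}\lesssim r^n .
\]
Thus $\|F\|_{\CME(D)}\le C(n)$ for all convex open $D\subset\Omega$.

\subsection*{Transference beyond subsets of ADR sets}
Let $\Omega$ be the union of the balls $B_k:=B(k,2^{-|k|-2})$,
$k\in\ZZ^{n+1}$. By Lemma~\ref{l:sub} with $D=B_k$, the ball $B_k$ contributes
at most $C\min\{r,2^{-|k|}\}^n$ to the integral defining $\G(\Omega)$. If
$r\le1$, only boundedly many $B_k$ meet $B(x,r)$. If $r>1$, we use
$\sum_k2^{-n|k|}<\infty$. Hence $\G(\Omega)<\infty$. But $\pom$ meets every ball
of radius $n+2$, so it is contained in no ADR set.

\begin{thebibliography}{HMM2}

\bibitem[AS]{AS} J. Azzam and R. Schul, \emph{An analyst's traveling salesman
theorem for sets of dimension larger than one}, Math. Ann. \textbf{370} (2018),
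1389--1476.

\bibitem[AV]{AV} J. Azzam and M. Villa, \emph{Quantitative comparisons of
multiscale geometric properties}, arXiv:1905.00101.

\bibitem[Ch]{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic
capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990),
601--628.

\bibitem[D1]{D1} B. Dahlberg, \emph{Approximation of harmonic functions}, Ann.
Inst. Fourier \textbf{30} (1980), no.~2, 97--107.

\bibitem[D2]{D2} B. Dahlberg, \emph{Weighted norm inequalities for the Lusin
area integral and the nontangential maximal functions for functions harmonic in
a Lipschitz domain}, Studia Math. \textbf{67} (1980), 297--314.

\bibitem[DKPV]{DKPV} B. Dahlberg, C. Kenig, J. Pipher and G. Verchota,
\emph{Area integral estimates for higher order elliptic equations and systems},
Ann. Inst. Fourier \textbf{47} (1997), 1425--1461.

\bibitem[DJ]{DJ} G. David and D. Jerison, \emph{Lipschitz approximation to
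hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J.
\textbf{39} (1990), 831--845.

\bibitem[DS1]{DS1} G. David and S. Semmes, \emph{Singular integrals and
rectifiable sets in $\mathbb R^n$: Au-del\`a des graphes lipschitziens},
Ast\'erisque \textbf{193} (1991).

\bibitem[DS2]{DS2} G. David and S. Semmes, \emph{Analysis of and on uniformly
rectifiable sets}, Math. Surveys Monogr. \textbf{38}, Amer. Math. Soc., 1993.

\bibitem[DT]{DT} Y. Do and C. Thiele, \emph{$L^p$ theory for outer measures and
two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. \textbf{52}
(2015), 249--296.

\bibitem[Ga]{Ga} J. Garnett, \emph{Carleson measure estimates and
$\eps$-approximation for bounded harmonic functions, without Ahlfors regularity
assumptions}, Rev. Mat. Iberoam., doi:10.4171/RMI/1288; arXiv:2006.10682.

\bibitem[GMT]{GMT} J. Garnett, M. Mourgoglou and X. Tolsa, \emph{Uniform
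rectifiability from Carleson measure estimates and $\eps$-approximability of
bounded harmonic functions}, Duke Math. J. \textbf{167} (2018), 1473--1524.

\bibitem[HLMN]{HLMN} S. Hofmann, P. Le, J. M. Martell and K. Nystr\"om,
\emph{The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies
uniform rectifiability}, Anal. PDE \textbf{10} (2017), 513--558.

\bibitem[HMM1]{HMM1} S. Hofmann, J. M. Martell and S. Mayboroda, \emph{Uniform
rectifiability, Carleson measure estimates, and approximation of harmonic
functions}, Duke Math. J. \textbf{165} (2016), 2331--2389.

\bibitem[HMM2]{HMM2} S. Hofmann, J. M. Martell and S. Mayboroda,
\emph{Transference of scale-invariant estimates from Lipschitz to
nontangentially accessible to uniformly rectifiable domains}, Anal. PDE
\textbf{17} (2024), 3251--3334; arXiv:1904.13116.

\bibitem[HT]{HT} S. Hofmann and O. Tapiola, \emph{Uniform rectifiability and
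$\eps$-approximability of harmonic functions in $L^p$}, arXiv:1710.05528.

\bibitem[Hy]{Hy} M. Hyde, \emph{A $d$-dimensional analyst's travelling salesman
theorem for general sets in $\mathbb R^n$}, arXiv:2006.16677.

\bibitem[J]{J} P. Jones, \emph{Rectifiable sets and the traveling salesman
problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[KP]{KP} C. Kenig and J. Pipher, \emph{The Dirichlet problem for
elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem[K]{K} J. Krandel, \emph{Lipschitz decompositions of domains with
bilaterally flat boundaries}, arXiv:2208.06740.

\bibitem[MPT]{MPT} M. Mourgoglou, B. Poggi and X. Tolsa, \emph{Solvability of
the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and
its applications to the $L^p$-regularity problem}, arXiv:2207.10554.

\bibitem[MT]{MT} M. Mourgoglou and X. Tolsa, \emph{The regularity problem for
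the Laplace equation in rough domains}, Duke Math. J. \textbf{173} (2024).

\end{thebibliography}

\end{document}
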